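\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\Exp}{\mathsf{E}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\COV}{\mathsf{COV}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\Bal}{\mathcal{W}}
\newcommand{\Bad}{\mathcal{N}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Uniqueness in Law via Stopping Derivatives}
\author{Claude}
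\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A diffusion is traditionally described by two derivative-like quantities, its drift and its covariance rate. Read in integral form, as a martingale problem, this description need not determine the process, even under uniform ellipticity. We prove that it does determine the process when it is read literally, using Simpson's \emph{stopping derivatives}. In any dimension, let $a(t,x)$ be Borel, locally bounded and locally uniformly positive definite, and let $b$ be Borel, locally bounded and possibly path dependent. Then a continuous process with drift $b$ and covariance rate $a$ at every finite stopping time is determined in law by its initial distribution. More strongly, if just one solution of the martingale problem possesses a covariance rate at every finite stopping time, then uniqueness holds among all its solutions. No continuity of the coefficients and no Markov property are assumed. It follows that an elliptic Feller diffusion with locally bounded coefficients is determined by the action of Dynkin's characteristic operator on quadratic polynomials. Examples show that pointwise positivity of $a$ does not suffice, and that $a$ cannot be allowed to depend on the path.
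\end{abstract}

\section{Introduction}
\label{section:intro}

Since Kolmogorov~\cite{Kolm}, a diffusion has been described by saying how it behaves in the next instant: it moves with mean velocity $b$ and accumulates covariance at rate $a$. This article concerns the most basic question about such a description, namely whether it determines the process.

The established theory replaces the infinitesimal description by an integrated one. One looks for a continuous $\Real^d$-valued process $(X)$ such that
\begin{equation}
\label{equation:integral}
X_t - X_0 - \int_0^t b(s,X)\,ds ~~\text{is a local martingale with quadratic variation}~ \int_0^t a(s,X_s)\,ds \enspace .
\end{equation}
This is the martingale problem of Stroock and Varadhan~\cite{SV}. For bounded $b$ and bounded, uniformly positive definite $a$, it determines the law of $(X)$ if $a$ is continuous, or if the discontinuities of $a$ satisfy one of the conditions reviewed in Section~\ref{section:discussion}. Some condition is needed. In every dimension $d \geq 3$, Nadirashvili~\cite{Nad} constructed such a coefficient $a$ for which~\eqref{equation:integral}, with $b = 0$, has two solutions with the same starting point and different laws.

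Simpson~\cite{Simpson} has shown that the infinitesimal description can be taken at face value. If the time increment in a right derivative is allowed to range over stopping times, then the derivatives of conditional expectation and conditional covariance obey a workable calculus, which includes It\^o's formula. One can therefore write a stochastic differential equation as an equation between derivatives:
\begin{equation}
\label{equation:differential}
\Exp'[(X) \mid \F_S] = b(S,X) \quad\text{and}\quad \COV'[(X) \mid \F_S] = a(S,X_S) \quad \text{at all finite stopping times $S$.}
\end{equation}
In~\cite[\S 9]{Simpson}, he raises the question of existence and uniqueness for equations of this kind, and observes that they reduce to martingale problems when the right-hand sides are right continuous and integrable along paths.

We show that the differential form has a uniqueness theorem of its own, whose analogue for the integral form is false. \emph{Equation~\eqref{equation:differential} has at most one solution in law, for each initial distribution, whenever $b$, $a$ and $a^{-1}$ are Borel and locally bounded} (Theorem~\ref{theorem:differential}). This follows from a stronger principle (Theorem~\ref{theorem:main}): if a single solution of~\eqref{equation:integral} has a covariance rate at every finite stopping time, then uniqueness in law holds for~\eqref{equation:integral} itself, for every initial distribution and every locally bounded drift. Thus non-uniqueness is always accompanied by non-differentiability. In Nadirashvili's example, and in any other, \emph{no} solution has a covariance rate at all finite stopping times.

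There is no such theorem for ordinary differential equations, where $y' = |y|^{1/2}$ has many differentiable solutions starting at $0$. Nor is the result a matter of localisation. If $t \mapsto a(t,X_t)$ were right continuous, one could freeze the coefficient for a positive random time and appeal to~\cite{SV}. But a derivative need not be right continuous, and it may exist purely through the averaging of rapid oscillations (Example~\ref{example:averaging}). Moreover, the hypothesis concerns one process, not known to be Markov, and supplies no uniformity in $S$, whereas the conclusion concerns all solutions.

The theorem also has a consequence that can be stated in classical terms. Dynkin~\cite{Dynkin} defined the coefficients of a diffusion pointwise, by applying his characteristic operator to smooth functions. We prove that this operator, where it exists everywhere, is a stopping derivative, in line with a suggestion in~\cite[\S 10]{Simpson}. We deduce that a Feller diffusion in Dynkin's sense is determined by its coefficients, however discontinuous, provided that they are locally bounded and locally uniformly elliptic (Theorem~\ref{theorem:dynkin}).

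The proof of the main theorem measures non-uniqueness by an increasing process, the \emph{defect}, and shows that the defect has nowhere to increase. Section~\ref{section:preliminaries} collects the background. In Section~\ref{section:integrals}, we show that~\eqref{equation:differential} implies~\eqref{equation:integral}, and that a differentiable solution visits only \emph{flat} points, from which \emph{some} solution looks Brownian at small scales. Sections~\ref{section:value} and~\ref{section:defect} introduce the defect and prove that it does not increase at \emph{Gaussian} points, near which \emph{every} solution looks Brownian. Section~\ref{section:transfer} provides tools for passing from some solution to every solution. They are combined with Baire's theorem in Section~\ref{section:uniqueness} to complete the proof. Section~\ref{section:dynkin} treats the characteristic operator. Section~\ref{section:examples} gives an existence result and two counterexamples that delimit the hypotheses. Related work and open questions are discussed in Section~\ref{section:discussion}.

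\section{Preliminaries}
\label{section:preliminaries}

Throughout, $(X)$ is a continuous $\Real^d$-valued process adapted to a filtration $(\F)$, and $Z_t := (t,X_t)$. We abbreviate $\int_S^T g(Z_t)\,dt$ to $\int_S^T g(Z)$. As in~\cite{Simpson}, the usual conditions are not imposed by default, and conditional expectations are understood in the generalised sense. The norm $|m|$ of a matrix is the largest absolute value of an entry, and $m : n := \sum_{i,j} m^{ij} n^{ij}$.

A continuous real process $(Y)$ has \emph{drift} $D_S$ at a finite stopping time $S$ if $D_S$ is $\F_S$-measurable and, for every $\eps > 0$, there is a stopping time $U > S$ such that all finite stopping times $T$ with $S \leq T \leq U$ satisfy
\begin{equation}
\label{equation:derivative}
\big|\, \Exp[Y_T - Y_S \mid \F_S] - D_S\, \Exp[T-S \mid \F_S] \,\big| ~\leq~ \eps\, \Exp[T-S \mid \F_S] \enspace .
\end{equation}
The entries of the \emph{covariance rate} $\COV'[(X) \mid \F_S]$ are defined in the same way, with $\Cov[X^i_T,X^j_T \mid \F_S]$ in place of $\Exp[Y_T - Y_S \mid \F_S]$. These are the definitions of~\cite{Simpson}, by Theorem~3.3 and Proposition~4.5 there. We need one rule of calculus~\cite[Proposition~7.5]{Simpson}. If $(X)$ has drift $D_S$ at $S$, then it has covariance rate $A_S$ at $S$ if and only if, for all $i,j$,
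\begin{equation}
\label{equation:product}
\Exp'[(X^iX^j) \mid \F_S] ~=~ X^i_S D^j_S + X^j_S D^i_S + A^{ij}_S \enspace .
\end{equation}

\begin{definition}[Coefficients and solutions]
A \emph{drift coefficient} is a Borel map $b \colon [0,\infty) \times C([0,\infty),\Real^d) \to \Real^d$ such that $b(t,f)$ depends only on $t$ and $f\!\restriction_{[0,t]}$, and is bounded wherever $t$ and $\sup_{[0,t]} |f|$ are bounded. A \emph{covariance coefficient} is a locally bounded Borel map $a$ from $[0,\infty) \times \Real^d$ to symmetric positive definite matrices. It is \emph{elliptic} if $a^{-1}$ is also locally bounded.

A process $(X)$, on any filtered probability space, is a \emph{weak solution} for $(b,a)$ if it satisfies~\eqref{equation:integral}, and a \emph{differential solution} for $(b,a)$ if it satisfies~\eqref{equation:differential}.
\end{definition}

We give $\Real^{1+d}$ the parabolic metric $|(t,x)-(s,y)| := |t-s|^{1/2} \vee |x-y|$. Distances, Lebesgue points and maximal functions in $\Real^{1+d}$ refer to this metric, and $|\Gamma|$ denotes Lebesgue measure. The \emph{forward cylinder} at $z = (t,x)$ is
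\[
Q_r(z) ~:=~ [t,t+r^2] \times \{y \mid |y-x| \leq r\} \enspace .
\]

Most of the work takes place in the \emph{uniform setting}, in which $a$ is defined on all of $\Real^{1+d}$ and takes values in the set $\mathbb{S}_\Lambda$ of symmetric matrices with eigenvalues in $[\Lambda^{-1},\Lambda]$. The letter $C$ then denotes constants depending only on $d$ and $\Lambda$. For $z = (t,x)$, let $\Sol(z)$ be the set of laws of weak solutions for $(0,a)$ started from $x$ at time $t$, with paths held constant before that time. We use the following known properties of $P \in \Sol(z)$.

\begin{description}
\item[(P1) Krylov's estimate.] If a Borel function $g \geq 0$ vanishes outside a time interval of length $r^2$, then $\Exp_P \int_t^\infty g(Z) \leq C r^{d/(d+1)} \|g\|_{L^{d+1}}$.

\item[(P2) The Krylov--Safonov estimate.] If $\Gamma \subseteq Q_r(z)$ is compact and $|\Gamma| \geq \theta r^{d+2} > 0$, then $(Z)$ hits $\Gamma$ before $|X - x|$ reaches $2r$ with probability at least $c(\theta,d,\Lambda) > 0$.

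\item[(P3) Compactness.] Each $\Sol(z)$ is nonempty. If $z_n = (t_n,x_n) \to z$ and $P_n \in \Sol(z_n)$, then a subsequence converges weakly to a member of $\Sol(z)$. Along it, the joint laws of $(X)$ and $\int_{t_n}^{\,\cdot} g(Z)$ converge to the corresponding joint law, for every bounded Borel $g$.

\item[(P4) Conditioning and pasting.] For a weak solution for $(0,a)$ and a finite stopping time $S$, the conditional law of the future given $\F_S$ almost surely belongs to $\Sol(Z_S)$. Conversely, continuing a solution after $S$ according to a measurable choice of law in $\Sol(Z_S)$ yields a weak solution.

\item[(P5) Support.] On a bounded time interval, $P$ charges every uniform neighbourhood of every continuous path starting from $x$.
\end{description}

For (P1) and (P3), see~\cite[Chapter~2]{KrylovBook}; the last assertion of (P3) is obtained by using (P1) to approximate $g$ by continuous functions. Property (P2) is due to Krylov and Safonov~\cite{KS}. For It\^o processes that need not be Markov, see~\cite[Chapter~2]{Krylov26} (when $d=1$, adjoin an independent Brownian coordinate). For (P4) and measurable selection, see~\cite[Chapters~6 and~12]{SV}, and for (P5), see~\cite[\S I.8]{Bass}.

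Combining (P1) with Chebyshev's inequality gives, for Borel $0 \leq g \leq 1$, $\lambda \geq 2$, $(s,y) \in Q_r(z)$ and $P \in \Sol(s,y)$,
\begin{equation}
\label{equation:occupation}
\Exp_P \int_s^{t+r^2} g(Z) ~\leq~ C r^2 \left( \lambda^{-2} + \Big( r^{-d-2} \int_{Q_{\lambda r}(z)} g \Big)^{1/(d+1)} \right) \enspace .
\end{equation}
In particular, if $z$ is a Lebesgue point of a bounded Borel function $g$ then, uniformly in such $(s,y)$ and $P$,
\begin{equation}
\label{equation:lebesgue}
\Exp_P \int_s^{t+r^2} |g(Z) - g(z)| ~=~ o(r^2) \quad \text{as $r \downarrow 0$.}
\end{equation}

\section{From derivatives to integrals}
\label{section:integrals}

We begin with a fundamental theorem of calculus that does not require the derivative to be right continuous. Its proof combines the exhaustion argument of~\cite[Theorem~8.2]{Simpson} with an adapted form of the Vitali--Carath\'eodory approximation~\cite{Saks}.

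\begin{proposition}
\label{proposition:ftc}
Suppose that $(Y)$ is bounded and continuous, that $(D)$ is bounded and previsible, and that $(Y)$ has drift $D_S$ at every finite stopping time $S$. Then $(Y - \int\! D)$ is a martingale.
\end{proposition}

\begin{proof}
By symmetry, it suffices to prove the supermartingale property on an interval $[0,t_0]$. Suppose $|D| \leq N$, fix $\eps > 0$, and put $n := \lceil 2N/\eps \rceil$. The rectangles $[s,t) \times G$, with $s < t \leq t_0$ and $G \in \F_s$, form a semiring. The $\sigma$-algebra they generate contains the previsible subsets of $[0,t_0) \times \Omega$. So, for $0 \leq k \leq n$, we can cover $\{D \geq -N + k\eps\}$ by a countable union $O_k$ of rectangles, with excess $(dt \otimes \Prob)$-measure at most $1/(n+1)$. The process $D' := -N + \eps \sum_k \One_{O_k}$ satisfies
\[
D' \geq D \qquad \text{and} \qquad \Exp \int_0^{t_0} (D'_t - D_t)\,dt \leq \eps(t_0+1) \enspace .
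\]
Put $V_t := Y_t - \int_0^t (D'_s + \eps)\,ds$.

Let $S \leq t_0$ be a stopping time. On $\{S < t_0\}$, select the first rectangle containing $(S(\omega),\omega)$ from each $O_k$ that contains this point, and let $U_1$ be the least of their right endpoints. Elsewhere put $U_1 := S+1$. Then $U_1 > S$ is $\F_S$-measurable, hence a stopping time, and $D' \geq D'_S \geq D_S$ on $[S,U_1 \wedge t_0)$. With $U$ as in~\eqref{equation:derivative}, it follows that
\begin{equation}
\label{equation:step}
\Exp[V_T - V_S \mid \F_S] \leq 0 \quad \text{whenever $S \leq T \leq U \wedge U_1 \wedge t_0$.}
\end{equation}

Now fix $s < t \leq t_0$ and $G \in \F_s$. The stopping times $T$ with $s \leq T \leq t$ and $\Exp[(V_T - V_s)\One_G] \leq 0$ form a nonempty family closed under limits of increasing sequences. Choose an increasing sequence in it, with $\Exp[T_{j+1}]$ within $1/j$ of the supremum of the expectations of members above $T_j$. Its limit is maximal up to null sets, and so equals $t$ almost surely, by~\eqref{equation:step}. Hence $(V)$ is a supermartingale, and we let $\eps \downarrow 0$.
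\end{proof}

\begin{corollary}
\label{corollary:weak}
Every differential solution is a weak solution.
\end{corollary}

\begin{proof}
Stop $(X)$ at the first time $\zeta$ at which $t \vee |X_t| \geq R$. Stopping multiplies drifts by the previsible process $\One_{t < \zeta}$. Apply Proposition~\ref{proposition:ftc} to the stopped versions of $(X^i - X^i_0)$ and $(X^iX^j - X^i_0X^j_0)$, using~\eqref{equation:product} for the latter. The first gives the local martingale property in~\eqref{equation:integral}. The second, compared with It\^o's product formula, identifies the quadratic variation. Let $R \to \infty$.
\end{proof}

A covariance rate is defined by expectations. Because these are taken at all small stopping times, it also controls the fluctuations of the quadratic variation. This is where stopping derivatives give us more than derivatives at deterministic times would.

\begin{lemma}
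\label{lemma:fluctuation}
Let $(X)$ be a weak solution for $(b,a)$, let $S$ be a finite stopping time, and put $V := (S+1) \wedge \inf\{t \geq S \mid |X_t - X_S| \geq 1\}$.
\begin{enumerate}
\item The drift of $(X)$ at $S$ is the drift of $\int_0^{\,\cdot} b(t,X)\,dt$, and its covariance rate is the drift of $\int_0^{\,\cdot} a(Z)$. In each case, one exists if and only if the other does.
\item If $(X)$ has covariance rate $A_S$ at $S$ then almost surely, as $h \downarrow 0$ through the rationals,
\[
\Exp\Big[\, \Big| \int_S^{(S+h) \wedge V} (a(Z) - A_S) \Big|^2 ~\Big|~ \F_S \Big] ~=~ o(h^2) \enspace .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We write $C_S$ for finite $\F_S$-measurable constants. The coefficients are bounded by such a constant on $[S,V]$. Suppose $S \leq T \leq V \wedge (S+h)$, with $h > 0$ being $\F_S$-measurable. Then $X_T - X_S = M + B$, where $B := \int_S^T b(t,X)\,dt$ and
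\[
\Exp[M \mid \F_S] = 0, \quad \Exp[MM^\top \mid \F_S] = \Exp\Big[\int_S^T a(Z) \,\Big|\, \F_S\Big], \quad \Exp[\,|B|^2 \mid \F_S] \leq C_S\, h\, \Exp[T-S \mid \F_S] \enspace .
\]
By Cauchy--Schwarz, the conditional covariance matrix of $X_T$ differs from $\Exp[MM^\top \mid \F_S]$ by at most $C_S \sqrt{h}\, \Exp[T-S \mid \F_S]$. This proves statement~1.

For statement~2, fix an entry $ij$ and an integer $n$. Take $U \leq V$ as in~\eqref{equation:derivative} for the process $\int_0^{\,\cdot} a^{ij}(Z)$ and $\eps := n^{-2}$. The process $Y_s := \int_S^{(S+s) \wedge U} (a^{ij}(Z) - A^{ij}_S)$ is $C_S$-Lipschitz. Given $s < s' \leq h$ and $G \in \F_{S+s}$, apply~\eqref{equation:derivative} at $(S + s\One_{G^c} + s'\One_G) \wedge U$ and at $(S+s) \wedge U$, and subtract. This gives $|\Exp[\One_G (Y_{s'} - Y_s) \mid \F_S]| \leq 2\eps h$. Choosing $G$ according to the sign of the inner expectation below, we obtain
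\[
\Exp\big[\, |\Exp[Y_{s'} - Y_s \mid \F_{S+s}]| ~\big|~ \F_S\big] ~\leq~ 4 \eps h \enspace .
\]
Summing $Y_{s'}^2 - Y_s^2 = 2Y_s(Y_{s'} - Y_s) + (Y_{s'} - Y_s)^2$ over $n$ equal subintervals of $[0,h]$ yields
\[
\Exp[Y_h^2 \mid \F_S] ~\leq~ C_S\,(n\eps + n^{-1})\,h^2 ~=~ 2C_S\, h^2/n \enspace .
\]
Replacing $U$ by $V$ changes $Y_h$ by at most $C_S\, h \One_{U < S+h}$, and $\Prob[U < S+h \mid \F_S] \to 0$ almost surely. As $n$ is arbitrary, the result follows.
\end{proof}

We next reduce to the uniform setting. Suppose that $a$ is elliptic, and fix $R > 0$. Put $B_R := \{x \mid |x| < R\}$ and $\Pi := [0,R) \times B_R$, and let $\zeta$ be the first time at which $Z \notin \Pi$. Let $a_R$ agree with $a$ on $\Pi$ and be the identity matrix elsewhere in $\Real^{1+d}$. Given a weak solution $(X)$ for $(b,a)$, with martingale part $(M)$, change measure using the square-integrable density
\begin{equation}
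\label{equation:girsanov}
\exp\Big( -\int_0^\zeta a^{-1}b \cdot dM - \frac12 \int_0^\zeta b \cdot a^{-1} b \,dt \Big) \enspace .
\end{equation}
By Girsanov's theorem, this removes the drift up to time $\zeta$. Continuing the process after $\zeta$ as in (P4), we obtain a weak solution for $(0,a_R)$ with the same initial distribution. We call it the \emph{localisation} of $(X)$. From here until the end of the proof of Proposition~\ref{proposition:no-defect}, we work in the uniform setting with coefficient $a_R$, which we write simply as $a$.

\begin{definition}[Flat point]
Fix a countable dense set $\mathcal{M} \subseteq \mathbb{S}_\Lambda$. For $m \in \mathcal{M}$, an integer $k \geq 1$ and $\eps > 0$, let $E(m,k,\eps)$ be the set of $z = (t,x) \in \overline{\Pi}$ for which \emph{some} $P \in \Sol(z)$ satisfies
\begin{equation}
\label{equation:flat}
\Exp_P \Big| \int_t^{t+h} (a(Z) - m) \Big| ~\leq~ \eps h \quad \text{for all $0 \leq h \leq 1/k$.}
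\end{equation}
A point is \emph{$\eps$-flat} if it belongs to $E(m,k,\eps)$ for some $m$ and $k$.
\end{definition}

By (P3), every $E(m,k,\eps)$ is compact.

\begin{proposition}
\label{proposition:flat}
Suppose that a weak solution has a covariance rate at every finite stopping time, and let $\eps > 0$. Then, for its localisation, almost surely $Z_t$ is $\eps$-flat for all $t < \zeta$.
\end{proposition}

\begin{proof}
The points of $\Pi$ that are not $\eps$-flat form a Borel set. By Choquet's capacitability theorem, it suffices to show that the random compact set $Z([0,\zeta])$ almost surely misses each compact subset $\Gamma$ of it. Let $S$ be the minimum of $R$ and the first time at which the original process $(Z)$ enters $\Gamma$. This is a stopping time, without any assumption on the filtration. If $Z([0,\zeta])$ meets $\Gamma$, then $S < \zeta$ and $Z_S \in \Gamma$.

Apply Lemma~\ref{lemma:fluctuation}(2) at $S$. By Bayes' formula and Cauchy--Schwarz, the conditional first moment of the quantity there is $o(h)$ after the change of measure~\eqref{equation:girsanov}. On $\{S < \zeta\}$, the conditional probability of $\{V \wedge \zeta < S+h\}$ tends to $0$. So, almost surely on this event, the conditional law $P \in \Sol(Z_S)$ of the localisation satisfies
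\[
\Exp_P \Big| \int_S^{S+h} (a(Z) - A_S) \Big| ~=~ o(h) \enspace ,
\]
for rational $h$ and hence, by continuity, for all $h$. In particular $A_S \in \mathbb{S}_\Lambda$. Choosing $m \in \mathcal{M}$ within $\eps/2$ of $A_S$ shows that $Z_S$ is $\eps$-flat, so $Z_S \notin \Gamma$.
\end{proof}

\section{Value functions}
\label{section:value}

To compare solutions, we optimise over them, as in Krylov's selection of a Markov solution~\cite[Chapter~12]{SV}. Let $O$ be either $B_R$ or $\Real^d$, and let $\zeta_O$ be the exit time of $(X)$ from $O$. Let $f$ be a bounded Borel function on $\Real^{1+d}$ that vanishes outside a bounded time interval. The associated \emph{value function} is
\begin{equation}
\label{equation:value}
u(z) ~=~ u_{f,O}(z) ~:=~ \sup_{P \in \Sol(z)} \Exp_P \int_t^{\zeta_O} f(Z) \enspace , \qquad z = (t,x) \in \Real^{1+d} \enspace .
\end{equation}
We write $u_t$ for $u(t,\cdot)$ and $\|\cdot\|$ for the supremum norm. The letter $\ell$ always denotes an affine function of $x$ alone.

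\begin{lemma}
\label{lemma:value}
The function $u$ is bounded and continuous, and the supremum in~\eqref{equation:value} is attained. For $P \in \Sol(z)$ and a bounded stopping time $T$ with $t \leq T \leq \zeta_O$,
\begin{equation}
\label{equation:dpp}
u(z) ~\geq~ \Exp_P\Big[ u(Z_T) + \int_t^T f(Z) \Big] \enspace ,
\end{equation}
with equality if $P$ is a maximiser. Further, there is $\alpha = \alpha(d,\Lambda) > 0$ such that, if $Q_r(z) \subseteq \Real \times O$ and $0 < \gamma \leq 1$, then every $\ell$ satisfies
\begin{equation}
\label{equation:holder}
\osc_{Q_{\gamma r}(z)} (u - \ell) ~\leq~ C \gamma^\alpha \Big( \osc_{Q_r(z)} (u - \ell) + r^2 \|f\| \Big) \enspace .
\end{equation}
\end{lemma}

\begin{proof}
On reaching $\partial B_R$, a solution immediately leaves $\overline{B_R}$, because its normal component is a martingale with strictly increasing quadratic variation. So $\zeta_O$ is almost surely continuous as a function of the path. By (P3), the supremum is attained and $u$ is upper semicontinuous. Pasting a measurable choice of maximisers at $T$ gives~\eqref{equation:dpp}. Conditioning at $T$ shows that its right-hand side is at least $\Exp_P \int_t^{\zeta_O} f(Z)$, whence the case of equality.

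Since $\ell(X)$ is a martingale, the equality also holds for $g := u - \ell$. Suppose $Q_{5r}(z) \subseteq \Real \times O$, and let $c_0$ be the midpoint of the range of $g$ on this cylinder. One of $\{g \leq c_0\}$ and $\{g \geq c_0\}$ contains a compact subset $\Gamma$ of the later half of $Q_r(z)$ with $|\Gamma| \geq |Q_r(z)|/8$. From any $z' = (t',x') \in Q_{r/2}(z)$, run a maximiser until it hits $\Gamma$, moves distance $4r$ from $x'$, or reaches time $t + r^2$. It remains in $Q_{5r}(z)$. As $\Gamma \subseteq Q_{2r}(z')$, it stops in $\Gamma$ with probability at least $c(d,\Lambda) > 0$, by (P2). Hence
\[
\osc_{Q_{r/2}(z)} g ~\leq~ (1 - c/2) \osc_{Q_{5r}(z)} g + r^2\|f\| \enspace .
\]
Iteration gives~\eqref{equation:holder}, and thus continuity on $\Real \times O$. If $O = B_R$, then $u$ vanishes elsewhere, and $|u(z)| \leq C\|f\|(R^2 - |x|^2)$ for $x \in B_R$, by the usual bound on the expected exit time.
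\end{proof}

The following quantity plays the role of the size of the second derivative of $u$ at $z$, as seen at scales above $r$:
\[
\Theta(z,r) ~:=~ \sup_{\rho \geq r}\; \rho^{-2}\, \inf_\ell \sup_{Q_\rho(z)} |u - \ell| \enspace .
\]
For any bounded continuous $u$, it is finite, continuous in $z$ and nonincreasing in $r$. Let $\ell_j$ attain the infimum at radius $2^j r$. On $Q_{2^n r}(z)$, with $n \geq j$, we have $|\ell_{j+1} - \ell_j| \leq C\, 2^{j+n} r^2\, \Theta(z,r)$. Summing over $j$ gives
\begin{equation}
\label{equation:growth}
|u(s,y) - \ell_0(y)| ~\leq~ C\, \Theta(z,r)\, \big(r + |(s,y) - z|\big)^2 \quad \text{for all $s \geq t$ and $y \in \Real^d$.}
\end{equation}

For $m \in \mathbb{S}_\Lambda$, let $(H^m_h)_{h \geq 0}$ be the semigroup of Brownian motion with covariance rate $m$.

\begin{definition}[Gaussian point]
\label{definition:gaussian}
A point $z = (t,x) \in \Pi$ is \emph{$(m,\beta)$-Gaussian} if the following holds for all sufficiently small $r$. For \emph{every} $(s,y) \in Q_r(z)$, $\tau \in [s,t+r^2]$ and $P \in \Sol(s,y)$, and every $\varphi \in C_c^\infty(\Real^d)$ whose partial derivatives of order $j$ are bounded by $r^{2-j}$ for $j = 2,3,4$,
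\[
\big| \Exp_P[\varphi(X_\tau)] - H^m_{\tau-s}\varphi(y) \big| ~\leq~ \beta r^2 \enspace .
\]
\end{definition}

Put $\Psi(s',\cdot) := \frac12 H^m_{\tau-s'} \nabla^2\varphi$ for $s' \leq \tau$. By It\^o's formula, the quantity in the definition satisfies
\begin{equation}
\label{equation:ito}
\Exp_P[\varphi(X_\tau)] - H^m_{\tau-s}\varphi(y) = \Exp_P \int_s^\tau (a(Z) - m) : \Psi(Z) \enspace , \qquad |\Psi| + r|\nabla\Psi| + r^2|\partial_t\Psi| \leq C \enspace .
\end{equation}
So, by~\eqref{equation:lebesgue}, a Lebesgue point $z \in \Pi$ of $a$ is $(a(z),\beta)$-Gaussian for every $\beta > 0$.

\begin{lemma}
\label{lemma:approximation}
For every $\delta > 0$, there is $\beta = \beta(\delta,d,\Lambda) > 0$ with the following property. If $u = u_{f,O}$ and $z$ is $(m,\beta)$-Gaussian then, for all sufficiently small $r$, and all $s,y,\tau,P$ as in Definition~\ref{definition:gaussian},
\[
\big| \Exp_P[u(Z_\tau)] - H^m_{\tau-s}u_\tau(y) \big| ~\leq~ \delta\, r^2\, (\Theta(z,r) + \|f\|) \enspace .
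\]
\end{lemma}

\begin{proof}
We may assume $f \neq 0$. With $\ell_0$ as in~\eqref{equation:growth}, define
\[
g(\xi) ~:=~ \frac{(u_\tau - \ell_0)(x + r\xi)}{r^2\,(\Theta(z,r) + \|f\|)} \enspace ,
\]
so that $|g(\xi)| \leq C(1+|\xi|)^2$. Fix $\lambda \geq 1$. For small $r$, we can apply~\eqref{equation:holder} on $Q_r(\tau,x+r\xi)$ whenever $|\xi| \leq \lambda$. Together with~\eqref{equation:growth}, this gives $|g(\xi) - g(\xi')| \leq C\lambda^2|\xi - \xi'|^\alpha$ for $|\xi - \xi'| \leq 1$. Mollify $g$ at scale $\lambda^{-4/\alpha}$, and cut off between radii $\lambda/2$ and $\lambda$. The resulting $\tilde g \in C_c^\infty$ satisfies
\[
|g(\xi) - \tilde g(\xi)| ~\leq~ C\lambda^{-2}(1+|\xi|)^4 \enspace ,
\]
and its first four derivatives are bounded by a constant $C_\lambda$ depending only on $\lambda,d,\Lambda$. Both the law of $(X_\tau - x)/r$ and its Gaussian counterpart have fourth moments at most $C$. Hence the integrals of $g$ against them differ by at most $C\lambda^{-2} + C_\lambda\beta$. The two laws have the same mean, so $\ell_0$ contributes nothing. Choose first $\lambda$ and then $\beta$.
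\end{proof}

\section{The defect}
\label{section:defect}

Let $(X)$ be a weak solution for $(0,a)$, started at time $0$. We now augment its filtration so that the usual conditions hold. For a value function $u = u_{f,O}$, it follows from (P4) and Lemma~\ref{lemma:value} that
\[
u(Z_{t \wedge \zeta}) + \int_0^{t \wedge \zeta} f(Z)
\]
is a bounded continuous supermartingale. By the Doob--Meyer theorem, it is a martingale minus a continuous, increasing, integrable process $(K)$ with $K_0 = 0$.

\begin{definition}[Defect]
The process $(K)$ is the \emph{defect} of $u$ along $(X)$. The \emph{defect measure} is the finite measure $\mu(\Gamma) := \Exp \int \One_\Gamma(Z_t)\,dK_t$ on $\Pi$.
\end{definition}

The defect records where $(X)$ does worse than the best solution. To show that it ignores Gaussian points, we need a second-order estimate that uses information on an arbitrary compact set only.

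\begin{lemma}
\label{lemma:cz}
Put $p := 2d+2$. There is $\delta_0 = \delta_0(d,\Lambda) > 0$ with the following property. Let $u$ be any bounded continuous function on $\Real^{1+d}$, let $F$ be compact and nonempty, and let $m \in \mathbb{S}_\Lambda$ and $N \geq 0$. Suppose that, for all $z = (t,x) \in F$, $r > 0$, $(s,y) \in Q_r(z)$ and $\tau \in [s,t+r^2]$,
\begin{equation}
\label{equation:H}
\big| u(s,y) - H^m_{\tau-s}u_\tau(y) \big| ~\leq~ r^2\,(\delta_0\,\Theta(z,r) + N) \enspace .
\end{equation}
Then there are Borel functions $G_\kappa \geq 0$, for $0 < \kappa \leq 1$, which are bounded in $L^p(\Real^{1+d})$ uniformly in $\kappa$, such that $\Theta(z,\kappa) \leq G_\kappa(z')$ whenever $z \in F$ and $|z' - z| \leq \kappa$.
\end{lemma}

\begin{proof}
Write $H := H^m$ and $\Lop := \partial_t + \frac12\, m : \nabla^2$. The function $\rho(z) := \kappa \vee \dist(z,F)$ is $1$-Lipschitz. Whitney's construction gives open balls $B_i$ of bounded overlap, with centres $z_i = (t_i,x_i)$ and radii $\rho_i/10$, where $\rho_i := \rho(z_i)$. It also gives a subordinate smooth partition of unity $(\chi_i)$ on $\Real^{1+d}$, with $\rho_i|\nabla\chi_i| + \rho_i^2(|\nabla^2\chi_i| + |\partial_t\chi_i|) \leq C$. Define
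\[
\tau_i := t_i + 4\rho_i^2, \qquad h_i(t,\cdot) := H_{\tau_i - t}\,u_{\tau_i}, \qquad v := \sum_i \chi_i h_i, \qquad \Phi := |\nabla^2 v| + |\partial_t v| \enspace .
\]
If $z = (t,x) \in B_i$, then $0.9\rho_i \leq \rho(z) \leq 1.1\rho_i$, and so
\begin{equation}
\label{equation:times}
3\rho(z)^2 ~\leq~ \tau_i - t ~\leq~ 5\rho(z)^2 \enspace .
\end{equation}
Thus $v$ samples $u$ at times later than the nearest point of $F$, where~\eqref{equation:H} is available. We have $\Lop h_i = 0$ on $B_i$, and heat kernel bounds give
\begin{equation}
\label{equation:crude}
|v| + \rho\,|\nabla v| + \rho^2\,\Phi ~\leq~ C\|u\| \enspace .
\end{equation}
Since $\rho \geq \kappa$, $F$ is compact and $2p > d+2$, it follows that $\Phi \in L^p$.

We first bound $\Lop v$ in terms of $\Theta$. Fix $z = (t,x)$, write $\rho$ for $\rho(z)$, and choose $\hat z = (\hat t,\hat x) \in F$ with $|z - \hat z| \leq \rho$. Suppose $z \in B_i \cap B_j$ and $\tau_i \leq \tau_j$. Then $(h_i - h_j)(t,\cdot) = H_{\tau_i - t}\,g$, where $g := u_{\tau_i} - H_{\tau_j - \tau_i}u_{\tau_j}$. By~\eqref{equation:times}, both $\tau_i$ and $\tau_j$ lie in $[\hat t,\hat t + 6\rho^2]$. Hence~\eqref{equation:H}, at $\hat z$ with radius $3\rho + |y - \hat x|$, gives
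\[
|g(y)| ~\leq~ (3\rho + |y - \hat x|)^2\,(\delta_0\Theta(\hat z,\rho) + N) \quad \text{for all $y$.}
\]
Integrating against the heat kernel and its gradient shows that, at $z$,
\[
|h_i - h_j| + \rho\,|\nabla(h_i - h_j)| ~\leq~ C\rho^2\,(\delta_0\Theta(\hat z,\rho) + N) \enspace .
\]
Near $z$, we have $\Lop v = \sum_i \Lop(\chi_i(h_i - h_j))$ for any fixed $j$ with $z \in B_j$. Every surviving term contains a derivative of $\chi_i$. Therefore
\begin{equation}
\label{equation:Lv}
|\Lop v(z)| ~\leq~ C\,(\delta_0\Theta(\hat z,\rho(z)) + N) \enspace .
\end{equation}

We next bound $\Theta$ in terms of $\Phi$. Let $\hat z \in F$ and $r \geq \kappa$. On $Q_r(\hat z)$ we have $\rho \leq r$. So~\eqref{equation:times} and~\eqref{equation:H}, the latter with radius $3r$, give
\[
|u - v| ~\leq~ 9r^2\,(\delta_0\Theta(\hat z,r) + N) \quad \text{on $Q_r(\hat z)$.}
\]
Put $q := d+1$. Because $q > (d+2)/2$, the parabolic Sobolev and Poincar\'e inequalities give
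\[
\inf_\ell \sup_{Q_r(\hat z)} |v - \ell| ~\leq~ Cr^2 \Big( r^{-d-2}\int_{Q_r(\hat z)} \Phi^q \Big)^{1/q} \enspace .
\]
Let $\Phi^*$ be the $q$-th root of the Hardy--Littlewood maximal function of $\Phi^q$. The right-hand side above is at most $Cr^2\Phi^*(z)$ whenever $|z - \hat z| \leq r$. Add the two estimates, divide by $r^2$, and take the supremum over $r \geq r_1$. If $\delta_0 \leq 1/18$, the term in $\Theta$ can be absorbed, leaving
\begin{equation}
\label{equation:Theta}
\Theta(\hat z,r_1) ~\leq~ C\,(\Phi^*(z) + N) \quad \text{for $\hat z \in F$ and $r_1 \geq \kappa \vee |z - \hat z|$.}
\end{equation}

Finally, the Calder\'on--Zygmund estimate for the heat operator~\cite[Chapter~4]{KrylovSobolev} gives $\|\Phi\|_{L^p} \leq C\|\Lop v\|_{L^p}$. It applies to $v$ because, by~\eqref{equation:crude}, cutting off at a large radius $\lambda$ introduces errors of norm $O(\lambda^{-2+(d+2)/p})$. Use~\eqref{equation:Lv} and~\eqref{equation:Theta} where $\rho \leq 1$, and~\eqref{equation:crude} elsewhere. Since $p > q$, the maximal theorem yields
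\[
\|\Phi\|_{L^p} ~\leq~ C\delta_0\,\|\Phi\|_{L^p} + C' \enspace ,
\]
with $C'$ independent of $\kappa$. Choose $\delta_0$ so that $C\delta_0 \leq 1/2$. By~\eqref{equation:Theta}, the functions $G_\kappa := C(\Phi^* + N\One_{\rho \leq 1})$ are as required.
\end{proof}

\begin{theorem}
\label{theorem:gaussian}
There is $\beta_0 = \beta_0(d,\Lambda) > 0$ such that, for each $m \in \mathbb{S}_\Lambda$, the set of $(m,\beta_0)$-Gaussian points is null for every defect measure.
\end{theorem}

\begin{proof}
Let $\beta_0$ be given by Lemma~\ref{lemma:approximation} for $\delta := \delta_0$, and let $\mu$ be the defect measure of $u = u_{f,O}$. By a fourth-moment bound, a solution started in a compact subset of $\Real \times O$ leaves $O$ within time $r^2$ with probability $O(r^4)$. Over such a time, stopping at $\zeta_O$ therefore changes the right-hand side of~\eqref{equation:dpp} by only $O(r^4)$.

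Let $z$ be $(m,\beta_0)$-Gaussian. Apply Lemma~\ref{lemma:approximation} to a maximiser $P \in \Sol(s,y)$, and use the equality in~\eqref{equation:dpp}. This gives~\eqref{equation:H} at $z$ for small $r$, with some $N$. As $u$ is bounded, increasing $N$ gives it for all $r$. For an integer $N \geq 1$, let $F$ be the set of points satisfying~\eqref{equation:H} with constant $N$ and having $0 \leq t \leq R - 1/N$ and $|x| \leq R - 1/N$. This set is compact, by the continuity of $u$ and $\Theta(\cdot,r)$. It suffices to prove that $\mu(F) = 0$.

For $z \in F$ and $\kappa < 1/N$, put $T := (t+\kappa^2) \wedge \zeta_O$, and define $\omega_\kappa(z) \geq 0$ by
\[
\kappa^2\,(\Theta(z,\kappa) + 1)\,\omega_\kappa(z) ~=~ \sup_{P \in \Sol(z)} \Big( u(z) - \Exp_P\Big[u(Z_T) + \int_t^T f(Z)\Big] \Big) \enspace .
\]
The functions $\omega_\kappa$ are Borel by (P3), and uniformly bounded on $F$ by~\eqref{equation:growth}. The bracket on the right is the difference between the expectations of one random variable under a maximiser and under $P$. At a common Lebesgue point of $a$ and $f$, we can apply Lemma~\ref{lemma:approximation} to both laws, with matrix $a(z)$ and arbitrarily small $\delta$, and apply~\eqref{equation:lebesgue} to $f$. Hence $\omega_\kappa \to 0$ Lebesgue-almost everywhere on $F$.

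Let $\Gamma \subseteq F$ be compact, with closed $\kappa$-neighbourhood $\Gamma^\kappa$. Put $T_0 := 0$. Let $S_i$ be the first time at or after $T_{i-1}$ at which $Z \in \Gamma$, and let $T_i$ be the first subsequent time at which $|Z - Z_{S_i}| = \kappa$. The intervals $[S_i,T_i)$ cover the times spent in $\Gamma$. On $\{S_i < \zeta\}$, we have $T_i \leq \zeta \wedge (S_i + \kappa^2)$, so
\[
\Exp[K_{T_i} - K_{S_i} \mid \F_{S_i}] ~\leq~ \kappa^2\,(\Theta(Z_{S_i},\kappa) + 1)\,\sup_\Gamma \omega_\kappa \enspace .
\]
Also $\kappa^2 \leq (T_i - S_i) + |X_{T_i} - X_{S_i}|^2$, whence $\kappa^2 \leq C\,\Exp[T_i - S_i \mid \F_{S_i}]$. Summing over $i$, and using Lemma~\ref{lemma:cz}, (P1) and H\"older's inequality, we obtain
\begin{equation}
\label{equation:mu}
\mu(\Gamma) ~\leq~ C \sup_\Gamma\omega_\kappa \cdot \Exp\int_0^\zeta \big((G_\kappa + 1)\One_{\Gamma^\kappa}\big)(Z) ~\leq~ C' \sup_\Gamma\omega_\kappa \cdot |\Gamma^\kappa|^{1/p} \enspace ,
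\end{equation}
with $C'$ independent of $\kappa$ and $\Gamma$. Letting $\kappa \downarrow 0$ shows that $\mu$ is absolutely continuous on $F$. So $\omega_\kappa \to 0$ also $\mu$-almost everywhere on $F$. By Egorov's theorem, the convergence along $\kappa = 2^{-j}$ is uniform on compact sets $\Gamma$ with $\mu(F \setminus \Gamma)$ arbitrarily small. For these sets,~\eqref{equation:mu} gives $\mu(\Gamma) = 0$.
\end{proof}

\section{From one solution to all solutions}
\label{section:transfer}

A differentiable solution visits only flat points, and the defect ignores Gaussian points. The three lemmas of this section serve to connect these notions. For rational $\tau > 0$ and $z = (t,x)$ with $0 \leq t \leq \tau$, define matrices, entry by entry, by
\[
\phi^+_\tau(z) := \max_{P \in \Sol(z)} \Exp_P\int_t^\tau a(Z) \qquad \text{and} \qquad \phi^-_\tau(z) := \min_{P \in \Sol(z)} \Exp_P\int_t^\tau a(Z) \enspace .
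\]
The entries of $\phi^+_\tau$ and $-\phi^-_\tau$ are value functions, with $O = \Real^d$ and $f = \pm\One_{[0,\tau)}(t)\,a^{ij}$.

\begin{definition}[Balanced point]
Given $m \in \mathbb{S}_\Lambda$ and $\delta > 0$, a point $z = (t,x)$ with $0 \leq t < \tau$ is \emph{balanced until $\tau$} if $|\phi^\pm_\tau(z) - (\tau - t)m| < \delta(\tau - t)$ for both signs. We write $\Bal(h)$ for the set of points $(t,x)$ that are balanced until some rational $\tau \in (t,t+h)$.
\end{definition}

\begin{lemma}
\label{lemma:chain}
For every $\beta > 0$, there are $\delta,\eta_0,\theta \in (0,1)$, depending only on $\beta,d,\Lambda$, such that $z \in \Pi$ is $(m,\beta)$-Gaussian whenever $|Q_r(z) \setminus \Bal(\eta_0r^2)| \leq \theta r^{d+2}$ for all small $r$.
\end{lemma}

\begin{proof}
Fix $\lambda \geq 2$, suppose $\eta_0\lambda^2 \leq 1$, and put $h := \eta_0\lambda^2r^2$. For small $r$, there is a compact $\Gamma \subseteq Q_{\lambda r}(z) \cap \Bal(h)$ with $|Q_{\lambda r}(z) \setminus \Gamma| \leq 2\theta(\lambda r)^{d+2}$. Being balanced until a given time is a relatively open condition, by Lemma~\ref{lemma:value}. So there is a Borel function $\sigma$ on $\Gamma$, taking finitely many values, such that each $z' = (t',x') \in \Gamma$ is balanced until $\sigma(z') \in (t',t'+h)$.

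Take $s,y,\tau,P,\varphi$ as in Definition~\ref{definition:gaussian}. Put $T_0 := s$. Let $S_i$ be the first time at or after $T_{i-1}$ at which $Z \in \Gamma$, and put $T_i := \sigma(Z_{S_i})$. Retain the finitely many intervals $[S_i,T_i)$ with $S_i \leq \tau - h$. On each, replace $\Psi(Z)$ in~\eqref{equation:ito} by $\Psi(Z_{S_i})$, at a conditional mean cost of $C\sqrt{h}/r$ per unit time. As $Z_{S_i}$ is balanced, (P4) gives
\[
\Big| \Exp_P\Big[ \int_{S_i}^{T_i} (a(Z) - m) : \Psi(Z) ~\Big|~ \F_{S_i} \Big] \Big| ~\leq~ C\,(\delta + \lambda\sqrt{\eta_0}\,)\,(T_i - S_i) \enspace .
\]
At every time in $[s,\tau - h]$ outside the retained intervals, $Z \notin \Gamma$. By~\eqref{equation:occupation}, the quantity~\eqref{equation:ito} is therefore bounded in absolute value by
\[
Cr^2\,\big( \delta + \lambda\sqrt{\eta_0} + \lambda^{-2} + (\theta\lambda^{d+2})^{1/(d+1)} \big) \enspace .
\]
Choose first $\lambda$, and then $\delta$, $\eta_0$ and $\theta$.
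\end{proof}

For the rest of the section, let $E := E(m,k,\eps)$ be nonempty, and put $\varrho(z) := \dist(z,E)$. Since stopping derivatives are right derivatives, a flat point carries information only about its future. Given an integer $L \geq 17$, call $z' \notin E$ \emph{visible} if
\[
z' \in Q_{L\varrho(z')}(\hat z) \quad \text{for some $\hat z \in E$.}
\]
Visible points form a relatively closed subset of the complement of $E$. However irregular $E$ may be, most nearby points outside it are visible.

\begin{lemma}
\label{lemma:visible}
If $z \in E$ and $r > 0$, the invisible points of $Q_r(z) \setminus E$ have measure at most $Cr^{d+2}/L$.
\end{lemma}

\begin{proof}
For $s$ an integer power of $2$, let $I_s$ consist of those invisible points of $Q_r(z)$ with $s \leq \varrho < 2s$. They are not visible from $z$, so $Ls < r$ if $I_s$ is nonempty. Consider the translates
\[
I_s - (8js^2,0) \enspace , \qquad j = L,\dots,2L \enspace .
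\]
They lie in the closed ball of radius $r$ about $z$, because $16Ls^2 \leq r^2$.

The translates are disjoint. Otherwise, $I_s$ contains points $z'$ and $z'' = z' + (8is^2,0)$ with $1 \leq i \leq L$. A point $\hat z \in E$ nearest to $z'$ is then earlier than $z''$ by between $4s^2$ and $(8L+4)s^2$, and is within $2s$ of it in space. So $z'' \in Q_{Ls}(\hat z)$, contradicting its invisibility.

On the translates, we have $\sqrt{L}\,s \leq \varrho \leq 5\sqrt{L}\,s$. The upper bound holds because $16L + 4 \leq 25L$. For the lower bound, suppose $\hat z \in E$ is at distance less than $\sqrt{L}\,s$ from a translate of $z' \in I_s$. Then $\hat z$ is earlier than $z'$ by between $7Ls^2$ and $17Ls^2$, so $z' \in Q_{Ls}(\hat z)$, again a contradiction.

Any given value of $\varrho$ satisfies these bounds for at most three values of $s$. Thus $L\sum_s |I_s|$ is at most three times the measure of the ball.
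\end{proof}

\begin{lemma}
\label{lemma:transfer}
Given $\delta,\eta \in (0,1)$ and $L$, there is $\eps = \eps(\delta,\eta,L,d,\Lambda) > 0$ for which the following hold.
\begin{enumerate}
\item Almost every point of $E$ belongs to $\Bal(h)$ for all $h > 0$.
\item Let $z' = (t',x')$ be visible, with $\varrho := \varrho(z')$ satisfying $(2L\varrho)^2 \leq 1/k$. Let $\tau$ be rational, with $h := \tau - t' \in [\eta\varrho^2/2,\eta\varrho^2]$. If $|\phi^+_\tau(z') - \phi^-_\tau(z')| < \delta h/2$, then $z'$ is balanced until $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z = (t,x) \in E$ be a Lebesgue point of $a$. Comparing~\eqref{equation:lebesgue} with~\eqref{equation:flat} gives $|a(z) - m| \leq \eps$. Also $\phi^\pm_\tau(z) = (\tau - t)(a(z) + o(1))$ as $\tau \downarrow t$. So statement~1 holds if $\eps < \delta$.

For statement~2, it suffices to show that every entry of $\phi^-_\tau(z') - hm$ is at most $\delta h/2$, and every entry of $\phi^+_\tau(z') - hm$ is at least $-\delta h/2$. The arguments are symmetric, so suppose that the first assertion fails for the entry $ij$. Put $g := a^{ij} - m^{ij}$ and
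\[
\psi(s,y) ~:=~ \min_{P \in \Sol(s,y)} \Exp_P\int_s^\tau g(Z) \enspace .
\]
Then $\psi(z') > \delta h/2$, and $|\psi| \leq 2\Lambda h$ on $Q_{\sqrt h}(z')$. Applying~\eqref{equation:holder} to $-\psi$, we find $\gamma = \gamma(\delta,d,\Lambda) \in (0,1)$ such that $\psi > \delta h/4$ on $\Gamma := Q_{\gamma\sqrt h}(z')$, and such that $2\Lambda\gamma^2 \leq \delta/8$.

Let $z'$ be visible from $\hat z \in E$, and let $P \in \Sol(\hat z)$ satisfy~\eqref{equation:flat}. We have $\Gamma \subseteq Q_{2L\varrho}(\hat z)$. By (P2), the hitting time $S$ of $\Gamma$ is finite with probability at least some $c = c(\delta,\eta,L,d,\Lambda) > 0$. When it is finite, $t' \leq S \leq t' + \gamma^2h$. Conditioning at $S$ gives
\[
\Exp_P\Big[ \One_{S < \infty}\int_{t'}^\tau g(Z) \Big] ~\geq~ c\,\Big(\frac{\delta h}{4} - 2\Lambda\gamma^2h\Big) ~\geq~ \frac{c\,\delta h}{8} \enspace .
\]
On the other hand, applying~\eqref{equation:flat} with endpoints $t'$ and $\tau$ gives
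\[
\Exp_P\Big|\int_{t'}^\tau g(Z)\Big| ~\leq~ 2\eps\,(2L\varrho)^2 ~\leq~ \frac{16\,\eps L^2h}{\eta} \enspace .
\]
These bounds are incompatible if $\eps < c\,\delta\eta/(128L^2)$.
\end{proof}

\section{Uniqueness}
\label{section:uniqueness}

Lemma~\ref{lemma:transfer} transfers flatness to all solutions at places where all solutions nearly agree. Baire's theorem supplies such places: it yields a time interval during which the defect increases, but only on a single set $E(m,k,\eps)$.

\begin{proposition}
\label{proposition:no-defect}
There is $\eps = \eps(d,\Lambda) > 0$ with the following property. Let $(X)$ be a weak solution for $(0,a)$ such that, almost surely, $Z_t$ is $\eps$-flat for all but countably many $t < \zeta$. Then every value function has zero defect along $(X)$.
\end{proposition}

\begin{proof}
We choose the constants in order. Take $\beta_0$ from Theorem~\ref{theorem:gaussian}, and the corresponding $\delta,\eta_0,\theta$ from Lemma~\ref{lemma:chain}. Choose $L$ so that $C/L \leq \theta/2$ in Lemma~\ref{lemma:visible}. Choose $\eta \leq \eta_0 \wedge \frac14$ with $8d\Lambda^2\eta \leq \delta/4$. Finally, take $\eps$ from Lemma~\ref{lemma:transfer}.

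Consider the given value function together with the entries of all $\phi^+_\tau$ and $-\phi^-_\tau$. Let $(K)$ be a sum of their countably many defects, with positive weights chosen to make it integrable. It is continuous and increasing. Suppose, for contradiction, that $\Prob[K_\zeta > 0] > 0$.

\emph{Step 1: choice of a set and a time interval.} On $\{K_\zeta > 0\}$, the support $\Sigma$ of $dK$ in $(0,\zeta)$ is nonempty and locally compact, and has no isolated points. Apart from countably many points, it is covered by the closed sets $\{t \mid Z_t \in E(m,k,\eps)\}$. By Baire's theorem, one of these contains a nonempty set $\Sigma \cap (t_0,t_1)$, with $0 < t_0 < t_1 < \zeta$ and $t_0,t_1$ rational. There are only countably many choices of $m,k,t_0,t_1$, so one fixed choice works with positive probability. Use this $m$ and $E := E(m,k,\eps)$ in the definitions of Section~\ref{section:transfer}, and define the stopping time
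\[
T ~:=~ \zeta \wedge \inf\Big\{ t \geq t_0 ~\Big|~ \int_{t_0}^t \One_{Z_s \notin E}\,dK_s > 0 \Big\} \enspace .
\]
Then
\begin{equation}
\label{equation:portion}
\Prob[K_T > K_{t_0}] > 0 \enspace , \quad \text{and on $[t_0,T]$ the measure $dK$ is carried by $\{Z \in E\}$.}
\end{equation}
Let $\Bad$ be the Borel set of visible points $z'$ with $(2L\varrho(z'))^2 \leq 1/k$ and $z' \notin \Bal(\eta\varrho(z')^2)$.

\emph{Step 2: a visit to $\Bad$ signals that $T$ may be imminent.} We claim that, for every stopping time $U$,
\begin{equation}
\label{equation:imminent}
\Prob[\,T \leq U + \varrho(Z_U)^2 \mid \F_U] ~\geq~ \frac{\delta}{8\Lambda} \quad \text{on $\{t_0 \leq U < T,~ Z_U \in \Bad\}$.}
\end{equation}
Work on this event, and write $\varrho := \varrho(Z_U)$. Choose, $\F_U$-measurably, a rational $\tau$ with $h := \tau - U \in (\eta\varrho^2/2,\eta\varrho^2)$. Let $V$ be the minimum of $\tau$, $T$ and the first time after $U$ at which $|X - X_U| = \varrho/2$. On $[U,V]$, the process $(Z)$ avoids $E$, so $(K)$ is constant by~\eqref{equation:portion}. Hence $w(Z)$ is a martingale on $[U,V]$, for every entry $w$ of $\phi^+_\tau - \phi^-_\tau$. On this interval $0 \leq w(Z) \leq 2\Lambda h$, and $w$ vanishes at time $\tau$. By Doob's inequality,
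\[
w(Z_U) ~\leq~ 2\Lambda h\;\Prob[V < \tau \mid \F_U] ~\leq~ 2\Lambda h\,\big(\Prob[T < \tau \mid \F_U] + 4d\Lambda\eta\big) \enspace .
\]
Where~\eqref{equation:imminent} fails, this is less than $\delta h/2$. Lemma~\ref{lemma:transfer}(2) then shows that $Z_U$ is balanced until $\tau$, contradicting $Z_U \in \Bad$.

\emph{Step 3: $\Bad$ has density zero at the visited points of $E$.} Let $S$ be a stopping time, and work on $G := \{t_0 \leq S < T,~ Z_S \in E\}$. For $r > 0$ and compact $\Gamma \subseteq \Bad$, let $U$ be the first time at or after $S$ at which $Z \in \Gamma \cap Q_r(Z_S)$. If $U < \infty$, then $U \leq S + r^2$ and $\varrho(Z_U) \leq r$. Either $T \leq U$ already, or~\eqref{equation:imminent} applies. Consequently,
\[
\frac{\delta}{8\Lambda}\,\Prob[U < \infty \mid \F_S] ~\leq~ \Prob[\,T \leq S + 2r^2 \mid \F_S] \enspace .
\]
The right-hand side does not depend on $\Gamma$, and it tends to $0$ almost surely on $G$ along $r = 2^{-j}$, because $T > S$. Let $\Gamma$ run through an increasing sequence exhausting $\Bad$ up to a Lebesgue-null set. Applying (P2) to the conditional law given $\F_S$, we conclude that
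\[
|\Bad \cap Q_r(Z_S)| ~=~ o(r^{d+2}) \quad \text{almost surely on $G$.}
\]
For small $r$, a point of $Q_r(Z_S) \setminus \Bal(\eta_0r^2)$ lies in $E$, is invisible, or lies in $\Bad$. Points of the first kind form a null set, by Lemma~\ref{lemma:transfer}(1). Those of the second kind have measure at most $\theta r^{d+2}/2$, by Lemma~\ref{lemma:visible}. So Lemma~\ref{lemma:chain} shows that $Z_S$ is $(m,\beta_0)$-Gaussian, almost surely on $G$.

\emph{Step 4: the contradiction.} By Theorem~\ref{theorem:gaussian}, the $(m,\beta_0)$-Gaussian points lie in a Borel set $\mathcal{G}$ with $\int \One_{\mathcal{G}}(Z_t)\,dK_t = 0$ almost surely. Apply Step~3 to the stopping times $S_c := \inf\{t \mid K_t > c\}$. By change of variables,
\[
\Exp\int \One_{t_0 \leq t < T}\,\One_{E \setminus \mathcal{G}}(Z_t)\,dK_t ~=~ \int_0^\infty \Prob[\,t_0 \leq S_c < T,~ Z_{S_c} \in E \setminus \mathcal{G}\,]\,dc ~=~ 0 \enspace .
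\]
Thus $dK$ almost surely gives no mass to $\{Z \in E\}$ on $[t_0,T]$, contradicting~\eqref{equation:portion}.
\end{proof}

We now return to the original, unlocalised coefficients.

\begin{theorem}[One differentiable solution implies uniqueness]
\label{theorem:main}
Let $a$ be an elliptic covariance coefficient. Suppose that, for some drift coefficient $b_0$, some weak solution for $(b_0,a)$ has a covariance rate at every finite stopping time. Then, for every drift coefficient $b$, any two weak solutions for $(b,a)$ with the same initial distribution are equal in distribution.
\end{theorem}

\begin{proof}
Take any $R$ large enough that the given solution starts in $B_R$ with positive probability, and let $(X)$ be its localisation. For bounded Borel $f$ vanishing outside $\Pi$, put
\[
w ~:=~ u_{f,B_R} + u_{-f,B_R} \enspace .
\]
By Propositions~\ref{proposition:flat} and~\ref{proposition:no-defect}, the process $(w(Z_{t \wedge \zeta}))_t$ is a bounded martingale. Its terminal value $w(Z_\zeta)$ is $0$, so it vanishes identically. By (P5), every nonempty open subset of $(0,R) \times B_R$ is visited before $\zeta$ with positive probability. Since $w$ is continuous, it follows that $w = 0$ on $\Pi$.

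Thus, for every $z \in \Pi$ and every such $f$, the quantity $\Exp_P\int_t^\zeta f(Z)$ is the same for all $P \in \Sol(z)$. By right continuity in $s$, so is $\Exp_P[g(X_s)\One_{s < \zeta}]$, for every $s \geq t$ and bounded continuous $g$. Successive conditioning, using (P4), now shows that the quantities
\[
\Exp[\,g_1(X_{s_1}) \cdots g_n(X_{s_n})\,\One_{s_n < \zeta}\,] \enspace , \qquad s_1 < \dots < s_n \enspace ,
\]
agree for all weak solutions for $(0,a_R)$ with a given initial distribution. As paths are continuous, these quantities determine the law of the stopped process $(X^\zeta)$.

Now take two weak solutions for $(b,a)$ with the same initial distribution. Their localisations have the same law when stopped at $\zeta$. The original stopped laws are recovered by weighting with the reciprocal of~\eqref{equation:girsanov}, namely
\[
\exp\Big( \int_0^\zeta a^{-1}b \cdot dX - \frac12\int_0^\zeta b \cdot a^{-1}b\,dt \Big) \enspace ,
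\]
whose joint law with $(X^\zeta)$ is determined by the law of $(X^\zeta)$. So the original stopped laws agree too. Let $R \to \infty$.
\end{proof}

\begin{theorem}[Drift and covariance rate determine the process]
\label{theorem:differential}
Let $b$ be a drift coefficient and $a$ an elliptic covariance coefficient. If $(X)$ is a differential solution for $(b,a)$, then every differential solution, and indeed every weak solution, with the same initial distribution is equal in distribution to $(X)$.
\end{theorem}

\begin{proof}
Combine Corollary~\ref{corollary:weak} with Theorem~\ref{theorem:main}.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{theorem:main} never uses the value of the covariance rate, and it uses its existence only at truncated hitting times of compact sets. It also gives uniqueness under a different hypothesis, which mentions no later stopping times: that, from every $(t,x)$, some weak solution has a covariance rate at its initial instant. For then, by the proof of Proposition~\ref{proposition:flat}, every point of $\Pi$ is $\eps$-flat, and Proposition~\ref{proposition:no-defect} applies to all weak solutions for $(0,a_R)$.
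\end{remark}

\section{The characteristic operator}
\label{section:dynkin}

In this section, a \emph{Feller diffusion} is a conservative Feller process on $\Real^d$ with continuous paths and no absorbing points, equipped with its usual filtration. We write $T_O$ for the exit time from an open set $O$. Every point has a neighbourhood $O$ with $\sup_y \Exp^y[T_O] < \infty$, and Dynkin's \emph{characteristic operator} is
\[
\mathfrak{A}g(x) ~:=~ \lim_{O \downarrow x} \frac{\Exp^x[g(X_{T_O})] - g(x)}{\Exp^x[T_O]} \enspace ,
\]
where a finite limit is required over all open neighbourhoods of $x$ as their diameter tends to $0$; see~\cite[Chapter~V]{Dynkin}. The next proof uses arbitrary neighbourhoods, rather than just the centred balls considered in~\cite{Simpson}.

\begin{proposition}
\label{proposition:characteristic}
Suppose that $g$ is continuous and $\mathfrak{A}g$ is defined everywhere. Then $\mathfrak{A}g$ is Borel and, under every $\Prob^x$, the process $(g(X))$ has drift $\mathfrak{A}g(X_S)$ at every finite stopping time $S$.
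\end{proposition}

\begin{proof}
Taking the limit along centred balls shows that $\mathfrak{A}g$ is Borel. Let $c$ be rational, and let $B$ be an open ball with rational centre and radius and with bounded expected exit time. For $y \in \overline{B}$, put
\[
v(y) ~=~ v_{B,c}(y) ~:=~ \sup_{T \leq T_B} \Exp^y[\,g(X_T) - cT\,] \enspace .
\]
Then $v(y) + c\,\Exp^y[T_B]$ is the optimal stopping value, for the process stopped at $T_B$, of the bounded finely continuous reward $g(y) + c\,\Exp^y[T_B]$. By~\cite[Chapter~3]{Shiryaev}, it follows that $v$ is nearly Borel, that $v(X_t) - ct$ is a right-continuous supermartingale up to $T_B$, and that the entry time of $\{v \leq g + \eta\}$ comes within $\eta$ of the supremum, for each $\eta > 0$.

Suppose $\mathfrak{A}g(x) < c$. For every sufficiently small $B \ni x$, we have
\begin{equation}
\label{equation:dynkin}
\Exp^x[\,g(X_{T_O}) - cT_O\,] ~\leq~ g(x) \quad \text{for all open $O$ with $x \in O \subseteq B$.}
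\end{equation}
We claim that $v(x) = g(x)$. Otherwise, $v(x) > g(x) + \eta$ for some $\eta > 0$. By Hunt's approximation theorem~\cite[\S I.10]{BG}, the entry time of $B \cap \{v \leq g + \eta\}$ is $\Prob^x$-almost surely the decreasing limit of the entry times of compact subsets $\Gamma_n$. None of these contains $x$. Applying~\eqref{equation:dynkin} to $O := B \setminus \Gamma_n$, and passing to the limit by dominated convergence, gives $v(x) - \eta \leq g(x)$, a contradiction.

Given $S$ and $\eps > 0$, we can therefore choose, $\F_S$-measurably, a rational $c$ with $\mathfrak{A}g(X_S) < c < \mathfrak{A}g(X_S) + \eps$, and a ball $B \ni X_S$ with $v_{B,c}(X_S) = g(X_S)$. Let $U > S$ be the next exit time from $B$. For $S \leq T \leq U$, the supermartingale property and the inequality $g \leq v_{B,c}$ give
\[
\Exp[\,g(X_T) - g(X_S) \mid \F_S] ~\leq~ c\;\Exp[T - S \mid \F_S] \enspace .
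\]
This is one half of~\eqref{equation:derivative}. The other half is obtained from $-g$.
\end{proof}

\begin{theorem}
\label{theorem:dynkin}
Suppose that the characteristic operator of a Feller diffusion is defined everywhere on polynomials of degree at most two, and put
\[
b^i ~:=~ \mathfrak{A}x^i \qquad \text{and} \qquad a^{ij} ~:=~ \mathfrak{A}(x^ix^j) - x^ib^j - x^jb^i \enspace .
\]
If $a$ is positive definite and $b$, $a$ and $a^{-1}$ are locally bounded, then $\Prob^x$ is the only solution of the martingale problem for $(b,a)$ started at $x$. In particular, no other Feller diffusion has the same coefficients.
\end{theorem}

\begin{proof}
By Proposition~\ref{proposition:characteristic} and~\eqref{equation:product}, the process is a differential solution for $(b,a)$ under every $\Prob^x$. Apply Theorem~\ref{theorem:differential}.
\end{proof}

\section{Existence and counterexamples}
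\label{section:examples}

Not every Borel function is a derivative, so differential solutions cannot exist for all Borel coefficients. They do, however, exist well beyond the continuous case. The following is an analogue of the classical fact that bounded approximately continuous functions are derivatives. Its hypothesis involves no uniformity in $z$, and does not imply vanishing mean oscillation.

\begin{proposition}
\label{proposition:existence}
Let $b(t,x)$, $a(t,x)$ and $a^{-1}(t,x)$ be bounded. Suppose that, for every $z \in [0,\infty) \times \Real^d$,
\[
\int_{Q_r(z)} \big( |a - a(z)| + |b - b(z)| \big) ~=~ o(r^{d+2}) \quad \text{as $r \downarrow 0$.}
\]
Then, for each initial distribution, there is a differential solution for $(b,a)$, unique in law.
\end{proposition}

\begin{proof}
A weak solution $(X)$ exists by~\cite[\S 2.6]{KrylovBook}. Let $g$ be an entry of $a$ or $b$, let $S$ be a finite stopping time, and let $U_n$ be the first time after $S$ at which $|Z - Z_S| = 2^{-n}$. Krylov's estimate remains valid in the presence of a bounded drift. Applied conditionally at $U_{n+1}$, it gives
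\[
\Exp\Big[ \int_{U_{n+1}}^{U_n} |g(Z) - g(Z_S)| ~\Big|~ \F_{U_{n+1}} \Big] ~\leq~ 4^{-n}\eps_n \enspace ,
\]
for $\F_S$-measurable $\eps_n \downarrow 0$. If $N \geq 0$ is an $\F_S$-measurable integer and $S \leq T \leq U_N$, it follows that
\begin{align*}
\Exp\Big[ \int_S^T |g(Z) - g(Z_S)| ~\Big|~ \F_S \Big] ~&\leq~ \eps_N \sum_{n \geq N} 4^{-n}\,\Prob[T > U_{n+1} \mid \F_S] \\
&\leq~ C'\eps_N\,\Exp\Big[ \sup_{S \leq t \leq T} |Z_t - Z_S|^2 ~\Big|~ \F_S \Big] ~\leq~ C''\eps_N\,\Exp[T-S \mid \F_S] \enspace ,
\end{align*}
using Doob's inequality. By Lemma~\ref{lemma:fluctuation}(1), $(X)$ is a differential solution. Uniqueness is Theorem~\ref{theorem:differential}.
\end{proof}

\begin{example}[Differentiability by averaging]
\label{example:averaging}
Let $d = 1$, and put $1/a(x) := 2 + \sin(1/x)$ and $a(0) := 1/2$. The function $1/a$ is an ordinary derivative, so there is $g$ with $g'' = 2/a$ everywhere. For a weak solution for $(0,a)$, the process $(g(X_t) - t)_t$ is a local martingale. Taylor expansion of $g$ at $X_S$ gives
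\[
\Exp[T-S \mid \F_S] ~=~ \big(1/a(X_S) + o(1)\big)\,\Exp[(X_T - X_S)^2 \mid \F_S] \quad \text{as $T \downarrow S$.}
\]
So $(X)$ is a differential solution, although $a$ has no approximate limit at $0$.
\end{example}

Uniqueness can fail when $a$ vanishes somewhere, as in Girsanov's example~\cite{Girsanov}. The next example shows that even positive definiteness at every point cannot replace ellipticity. One bit of information is hidden in the fine digits of the position, and is passed back and forth between two coordinates.

\begin{example}[Pointwise positivity is insufficient]
Let $d = 2$ and $I_n := [\frac{1}{n+1},\frac1n]$. Let $e_n$ be the first coordinate vector for odd $n$ and the second for even $n$. Choose uniformly bounded continuous functions $\alpha_n \geq 0$, supported inside the first half of $I_n$, with integral $2|I_n|$. Choose nonzero continuous functions $0 \leq c_n \leq 1/n$, supported inside the second half. For $t \in I_n$, define
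\[
a(t) := \alpha_n(t)\,e_ne_n^\top + \eps(t)\,I \enspace , \qquad b(t,x) := -c_n(t)\cos\Big(\frac{x \cdot e_{n+1}}{\lambda_{n+1}}\Big)\sin\Big(\frac{x \cdot e_n}{\lambda_n}\Big)\,e_n \enspace .
\]
Here the numbers $0 < \lambda_n \leq 1/n$, and the continuous function $0 < \eps(t) \leq t$ on $(0,1]$, are still to be chosen. Put $a(0) := I$ and $b(0,\cdot) := 0$, and keep both coefficients constant in time after $t = 1$. Then $a$ is bounded and everywhere positive definite, and $b$ is bounded and continuous. The function $t \mapsto \int_0^t a(s)\,ds$ has right derivative $a(t)$ at every $t$, including $0$. So, by Lemma~\ref{lemma:fluctuation}(1), every weak solution is a differential solution.

Put $\xi_n := \cos(X_{1/n} \cdot e_n/\lambda_n)$. Suppose temporarily that $\eps = 0$ on $I_n$, so that $X \cdot e_{n+1}$ is constant there. During the first half of $I_n$, the angle $\vartheta := X \cdot e_n/\lambda_n$ receives a Gaussian increment, whose law modulo $2\pi$ tends to the uniform law as $\lambda_n \downarrow 0$. During the second half, it obeys
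\[
\vartheta' ~=~ -\lambda_n^{-1}\,c_n(t)\,\xi_{n+1}\sin\vartheta \enspace .
\]
We can therefore fix $\lambda_n$, independently of $\lambda_{n+1}$, so that from any position with $\pm\xi_{n+1} \geq \frac12$ we obtain $\pm\xi_n \geq \frac34$ with probability at least $1 - 2^{-n-1}$. Once all $\lambda_n$ are fixed, $b$ is Lipschitz in $x$ on each $I_n$. By Gronwall's inequality, we can choose $\eps > 0$ so small on $I_n$ that $\pm\xi_{n+1} \geq \frac12$ leads to $\pm\xi_n \geq \frac12$ with probability at least $1 - 2^{-n}$.

Start the process at time $1/N$ from $0$ or from $\pi\lambda_Ne_N$, so that $\xi_N = 1$ or $\xi_N = -1$ respectively. By tightness and the continuity of $b$, subsequential limits as $N \to \infty$ are weak solutions started from $0$ at time $0$. One has $\Prob[\xi_3 \geq \frac12] \geq \frac34$, and the other has $\Prob[\xi_3 \leq -\frac12] \geq \frac34$. They are differential solutions with different laws.
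\end{example}

In Theorem~\ref{theorem:differential}, the drift may depend on the past of the path. The covariance rate may not.

\begin{example}[Path-dependent variance rate]
Let $d = 1$. For a continuous path $f$, put
\[
v(f,s) := \limsup_n \sum_{1 \leq k \leq 2^ns} \big(f(k2^{-n}) - f((k-1)2^{-n})\big)^2 \enspace , \qquad q(f,t) := \inf_{s \in \mathbb{Q} \cap [0,t]} \big(v(f,s) + 2(t-s)\big) \enspace .
\]
Since $v(f,\cdot)$ is nondecreasing and vanishes at $0$, the function $q(f,\cdot)$ is finite, nondecreasing and $2$-Lipschitz. Thus $a(f,t) := 1 + (1 \wedge |q(f,t) - t|^{1/2})$ is measurable, non-anticipating and continuous in $t$, with values in $[1,2]$. The ordinary differential equation
\[
A'(t) = 1 + \big(1 \wedge |A(t) - t|^{1/2}\big) \enspace , \qquad A(0) = 0 \enspace ,
\]
has the solution $A(t) = t$, and another equal to $t + t^2/4$ for $t \leq 2$. For either, let $X_t := W_{A(t)}$, where $(W)$ is a Brownian motion. Almost surely $q(X,\cdot) = A$, so $(X)$ has zero drift and variance-rate process $(a(X,t))_t$. The two processes have different laws.

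This example satisfies the hypotheses of~\cite[Theorem~9.6]{Simpson}, in the version of January 2025, so that uniqueness statement needs a further assumption. The map $\Phi_a$ of Lemma~9.5 there need not be injective. Here, it sends both processes to $(W)$.
\end{example}

\section{Discussion}
\label{section:discussion}

Uniqueness for~\eqref{equation:integral} holds for all elliptic coefficients when $d = 1$, and for time-independent ones when $d = 2$; see~\cite[\S 7.3]{SV}. In higher dimensions, the counterexamples of Nadirashvili~\cite{Nad} and Safonov~\cite{Saf99} rule out such a statement, and earlier positive results impose structure on $a$. One line of work restricts the set of discontinuities. Cerutti, Escauriaza and Fabes~\cite{CEF} allow a countable set with one cluster point, Safonov~\cite{Saf94} allows a closed set of sufficiently small Hausdorff dimension, and Krylov~\cite{Krylov04} treats further special sets. Bass and Pardoux~\cite{BP} allow coefficients that are constant on finitely many polyhedra. Another line solves the associated parabolic equation in Sobolev spaces, for coefficients that are continuous, or have small mean oscillation, in all but a few variables~\cite{Kim,Krylov07,DK}; the recent monograph~\cite{Krylov26} also covers singular drifts. Theorem~\ref{theorem:main} does not subsume these results, some of which concern processes that are not differentiable. It is of a different kind, since it places no structural condition on $a$ and instead asks for a property of one solution. We know of no earlier result of this form. Nor have we found Theorem~\ref{theorem:dynkin} in the literature for discontinuous coefficients.

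Several ingredients of the proof are borrowed. Using Baire's theorem on a hypothetical set of failure is the method of Denjoy's totalisation of derivatives~\cite{Saks}. Deriving second-order estimates from approximation by constant-coefficient equations at each scale is an idea of Caffarelli~\cite{Caffarelli} and, in homogenisation, of Avellaneda and Lin~\cite{AL}. Lemma~\ref{lemma:cz} adapts it to one-sided information on a compact set, and ends with the same absorption step as the perturbation argument of~\cite{SV}. The new part of the argument is the passage from one solution to all solutions in Sections~\ref{section:transfer} and~\ref{section:uniqueness}. There, the absence of defect off a set forces all solutions to be nearly Brownian at its visited points, and this in turn removes the defect on the set.

We end with two questions. First, does Theorem~\ref{theorem:differential} survive if the limits defining drift and covariance rate at $S$ are taken only along times $S + h$ with $h$ deterministic, as in Kolmogorov's formulation? Our proof of Lemma~\ref{lemma:fluctuation} uses random increments essentially. Second, can the local bounds be dropped altogether when $d = 1$, for coefficients depending only on $(t,x)$ with $a > 0$? Our counterexample needs a second coordinate in which to store information. A positive answer would have to cover processes that are not semimartingales, for which the differential equation makes sense but the integral one does not.

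\end{document}
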